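\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Proper proximality with arbitrary stabilizers]{Proper proximality for groups acting on trees with arbitrary stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a group with a non-elementary action on a tree is properly proximal, with no assumption on stabilizers. The criterion involves only the vertex groups, the edge groups and the maps between them. It shows that a nondegenerate amalgamated free product, or a non-ascending HNN extension, is properly proximal as soon as one vertex or edge group is. The underlying fact is that invariant measures on the Higson corona of the group are carried by the coronas of stabilizers. We prove a version of this for hyperbolic spaces and their products, which extends the theorem of Osin, Toyosawa and Yang that acylindrically hyperbolic groups are properly proximal. We also characterize the properly proximal graph-wreath products, for every graph and every action.
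\end{abstract}

\maketitle

\section{Introduction and statements of main results}

This paper gives a necessary and sufficient condition for a group acting non-elementarily on a tree to be \emph{properly proximal}. Boutonnet, Ioana and Peterson introduced the property in \cite{BIP}, and showed that the von Neumann algebra of an infinite properly proximal group has no weakly compact Cartan subalgebra.

All groups below are countable. The \emph{Higson corona} $\nu G$ of a group $G$ is the spectrum of the algebra of right invariant elements of $\ell^\infty(G)/c_0(G)$. Let $\M(G)$ be the set of Radon probability measures on $\nu G$ that are invariant under left translation. By \cite[Theorem 4.3]{BIP}, $G$ is properly proximal if and only if $\M(G)=\emptyset$. We take this as the definition, so finite groups count as properly proximal. An embedding of groups induces an embedding of coronas, and more generally each subset $Y\subset G$ determines a closed set $\nu Y\subset\nu G$ (Section \ref{sec:pp}).

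The closest earlier results are due to Ding and Kunnawalkam Elayavalli, and to Osin, Toyosawa and Yang.

\begin{thm}[{\cite[Theorem 1.2]{DKE}, \cite[Theorem 1.4]{OTY}}]\label{known}
A group is properly proximal in each of the following cases:
\begin{enumerate}
\item it acts non-elementarily on a tree, and any two distinct edges have finite joint stabilizer;
\item it is acylindrically hyperbolic.
\end{enumerate}
\end{thm}

The second case contains the first, by \cite{MO}. Both are sufficient conditions, and both ask that certain stabilizers be finite. Our first main result makes no such assumption. We write $G_\tau$ for the pointwise stabilizer of $\tau$.

\begin{thm}\label{trees}
Let $G$ act minimally and non-elementarily on a tree $T$.
\begin{enumerate}
\item Every $\mu\in\M(G)$ is supported on $\nu G_\tau$, for every finite subtree $\tau$. In particular, $G$ is properly proximal if some $G_\tau$ is finite or is contained in a properly proximal subgroup.
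\item Suppose $T$ is the Bass--Serre tree of a graph of groups with vertex groups $G_v$, edge groups $G_e$, and edge maps $\alpha_e:G_e\to G_{e_-}$ and $\omega_e:G_e\to G_{e_+}$. Then $\M(G)$ is in bijection with the set of families $\mu_v\in\M(G_v)$, $\mu_e\in\M(G_e)$ satisfying
\[
(\alpha_e)_*\mu_e=\mu_{e_-}\quad\text{and}\quad(\omega_e)_*\mu_e=\mu_{e_+}\qquad\text{for every edge }e.
\]
Thus $G$ is properly proximal if and only if no such family exists.
\end{enumerate}
\end{thm}

Every non-elementary action on a tree takes the form in (2) after passing to the minimal subtree and subdividing edges. For graphs with one edge we obtain the following. An amalgam $G_1*_HG_2$ is \emph{nondegenerate} if $H$ has index at least $2$ in both factors and at least $3$ in one of them.

\begin{cor}\label{amalgam}
A nondegenerate amalgam $G_1*_HG_2$ is properly proximal if and only if no probability measure on $\nu H$ is both $G_1$-invariant in $\nu G_1$ and $G_2$-invariant in $\nu G_2$. In particular, it is properly proximal if any one of $G_1$, $G_2$, $H$ is.
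\end{cor}

\begin{cor}\label{hnn}
Let $\theta:H\to K$ be an embedding, where $H$ and $\theta(H)$ are proper subgroups of $K$. The associated HNN extension is properly proximal if and only if no $\mu\in\M(K)$ is supported on $\nu H$ and satisfies $\theta_*\mu=\mu$. In particular, it is properly proximal if $K$ or $H$ is.
\end{cor}

The model for these statements is the characterization of inner amenability by Duchesne, Tucker-Drob and Wesolek \cite[Theorems 1.1--1.3]{DTW}, in which conjugation invariant means play the role of $\M(G)$. For abelian edge groups our criterion becomes finite-dimensional.

\begin{cor}\label{abelian}
In the setting of Theorem \ref{trees}, suppose that some $G_\tau$ is finitely generated and virtually abelian. Choose one of least rank $n$, and let $K\cong\Z^n$ have finite index in it. Then $G$ commensurates $K$, so conjugation defines $\rho:G\to \mathrm{GL}_n(\Q)$. The group $G$ is properly proximal if and only if $\rho(G)$ preserves no probability measure on the projective space $\mathbb P(\R^n)$.
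\end{cor}

\begin{remark}
Theorem \ref{trees} fails for every type of elementary action without a fixed point (Example \ref{elementary}), and we give no criterion for those actions. The case of a finite $G_\tau$ already covers groups that are not acylindrically hyperbolic (Example \ref{tripod}). The criterion is not equivalent to the one in \cite{DTW} (Example \ref{notinner}).
\end{remark}

Our second main result replaces the tree by any finite product of hyperbolic spaces. For an isometric action on a metric space $X$, a subset $F\subset X$ and $r>0$, put
\[
G(F,r)=\{g\in G\mid d(gx,x)\le r\text{ for all }x\in F\}.
\]

\begin{thm}\label{hyperbolic}
Let $G$ act non-elementarily on each of the geodesic hyperbolic spaces $X_1,\dots,X_n$. Give $X=X_1\times\dots\times X_n$ the diagonal action and the maximum metric, and fix $o\in X$. There is $r>0$ such that every $\mu\in\M(G)$ is supported on $\nu G(F,r)$, for every finite $F\subset Go$. In particular, $G$ is properly proximal if one of these sets $G(F,r)$ is finite or is contained in a properly proximal subgroup.
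\end{thm}

Following \cite{BF}, call the action on $X$ \emph{AU-acylindrical} if for every $r$ the set $G(\{x,y\},r)$ is finite whenever $d(x,y)$ is large enough. Taking $F=\{o,go\}$ with $go$ far from $o$ gives:

\begin{cor}\label{higherrank}
A group acting AU-acylindrically on a finite product of hyperbolic spaces, and non-elementarily on each factor, is properly proximal.
\end{cor}

With one factor this contains Theorem \ref{known}(2), although not the sharper property $\mathrm{PP}(2)$ proved in \cite{OTY}. The same method applies to CAT(0) cube complexes (Proposition \ref{cubes}).

Our third main result concerns \emph{graph-wreath products}. Let $H$ act on a simplicial graph $\Gamma$ with non-empty countable vertex set $V$. Let $(A_v)_{v\in V}$ be non-trivial groups, where $A_v$ is a copy of a group depending only on the orbit of $v$. Then $H$ acts on the graph product $A$ by permuting the copies. Let $A_E$ be the subgroup generated by the $A_v$ with $v\in E$, and let $\lk(v)$ be the set of neighbours of $v$. Call $C\subset V$ \emph{exceptional} if it is a connected component of the complement graph and consists either of one vertex, or of two vertices whose groups both have order $2$.

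\begin{thm}\label{wreath}
The group $A\rtimes H$ is properly proximal if and only if none of the following holds:
\begin{enumerate}
\item[(a)] there is an $H$-invariant mean $m$ on $V$ with $m(\lk(v))=1$ for all $v\in V$;
\item[(b)] some exceptional set $C$ has a finite $H$-orbit, and $A_C$ is not properly proximal;
\item[(c)] some $\mu\in\M(H)$ is supported on $\nu H_v$ for all $v\in V$.
\end{enumerate}
\end{thm}

Complete graphs give all permutational wreath products. There (a) asks for an atomless invariant mean on $V$, and the statement parallels \cite[Theorem 1.5]{DTW}. Trivial $H$ gives graph products over arbitrary countable graphs, and there (a) says that every finite set of vertices has a common neighbour. Regular wreath products and graph products over finite graphs were settled in \cite[Theorems 1.7 and 1.8]{DKE}. For related results on infinite graph products and on bi-exactness of graph-wreath products, see \cite{Oya,Hos}.

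\section{Preliminaries}

\subsection{Graph products of groups}\label{sec:gp}
The graph product $A$ is the free product of the $A_v$, modulo the relations making $A_v$ and $A_w$ commute when $v$ and $w$ are adjacent. Each $A_E$ is a retract of $A$. A \emph{syllable} is a non-trivial element of a vertex group. By Green's normal form theorem \cite{Gre}, a shortest word in syllables representing $a\in A$ is unique up to interchanging consecutive syllables from adjacent vertices. Right multiplication by a syllable $b\in A_w$ either appends $b$, or multiplies one syllable from $A_w$ by $b$, deleting it if the product is trivial. For each $v$ there is a splitting
\begin{equation}\label{split}
A=(A_v\times A_{\lk(v)})*_{A_{\lk(v)}}A_{V\setminus\{v\}}.
\end{equation}

\begin{lem}\label{nondeg}
If $v$ lies in no exceptional set, then \eqref{split} is nondegenerate.
\end{lem}

\begin{proof}
The set $W=V\setminus(\lk(v)\cup\{v\})$ is non-empty. The first index is $|A_v|$. The second is at least $|A_W|$, since the retraction onto $A_W$ kills $A_{\lk(v)}$. Suppose both equal $2$. Then $W=\{w\}$ with $|A_w|=2$, and $A_w$ normalizes $A_{\lk(v)}$. By the normal form theorem $w$ is adjacent to all of $\lk(v)$, so $\{v,w\}$ is exceptional.
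\end{proof}

\subsection{Proper proximality}\label{sec:pp}
Let $S(G)$ be the $C^*$-algebra of $f\in\ell^\infty(G)$ such that $f(gs)-f(g)\to0$ as $g\to\infty$, for each $s\in G$. Its spectrum is a compactification $\overline G=G\sqcup\nu G$, and $\M(G)$ is the set of left invariant states on $S(G)$ vanishing on $c_0(G)$. For $Y\subset G$ put $\nu Y=\overline Y\cap\nu G$. Directly from the definition,
\[
\nu(Y\cup Z)=\nu Y\cup\nu Z,\qquad \nu(gYs)=g\,\nu Y,
\]
and $\nu Y=\emptyset$ exactly when $Y$ is finite. A subgroup $H$ of finite index therefore has $\nu H=\nu G$.

Conjugation by $g$ and left translation by $g$ induce the same map of $\nu G$. This has two consequences that we will use. An element $g$ fixes $\nu Y$ pointwise if it centralizes $Y$. An atomless conjugation invariant mean on $G$ restricts to an element of $\M(G)$, so inner amenable groups are not properly proximal \cite[Proposition 4.11]{BIP}.

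A \emph{length function} will be proper, symmetric, subadditive and integer valued, and will vanish only at the identity. Every countable group has one. The next lemma uses a standard device of coarse geometry, ratios of distance functions; see \cite{DKU} and \cite[Section 2]{OTY}.

\begin{lem}\label{intersection}
Let $Y_1,\dots,Y_n,Z\subset G$. Suppose that for all $s_1,\dots,s_n\in G$ there is a finite set $F$ with $Y_1s_1\cap\dots\cap Y_ns_n\subset ZF$. Then $\nu Y_1\cap\dots\cap\nu Y_n\subset\nu Z$.
\end{lem}

\begin{proof}
Suppose $\xi$ lies in each $\nu Y_i$ but not in $\nu Z$. Choose a real $\phi\in S(G)$ with $\phi(\xi)=1$ and $\phi|_Z=0$, and let $Y_0=\{g\mid\phi(g)>1/2\}$. Then $\xi\in\nu Y_0$, and $Y_0s\cap ZF$ is finite for every $s$ and every finite $F$. Hence all the sets $\bigcap_{i=0}^nY_is_i$ are finite.

Fix a length function and let $d(g,g')=|g^{-1}g'|$. By the above, $D(g)=\sum_{i=0}^nd(g,Y_i)$ tends to infinity with $g$. Since $|d(gs,Y_i)-d(g,Y_i)|\le|s|$, the functions $f_i=d(\cdot,Y_i)/(1+D)$ lie in $S(G)$. Each $f_i$ vanishes on $Y_i$, hence at $\xi$. But $\sum_if_i$ tends to $1$ at infinity, a contradiction.
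\end{proof}

\begin{lem}\label{subgroups}
For $H\le G$, the inclusion identifies the Higson corona of $H$ with the subset $\nu H$ of $\nu G$. For $H,K\le G$ one has $\nu H\cap\nu K=\nu(H\cap K)$.
\end{lem}

\begin{proof}
Restriction $S(G)\to S(H)$ gives a continuous map from the corona of $H$ onto $\nu H$. Given two distinct points of the corona of $H$, choose a real $\phi\in S(H)$ with values $0$ and $1$ at them. Put $Y_1=\{\phi<1/3\}$ and $Y_2=\{\phi>2/3\}$. The set $Y_1s_1\cap Y_2s_2$ is empty if $s_1s_2^{-1}\notin H$, and finite otherwise. By Lemma \ref{intersection} with $Z=\{1\}$, the sets $\nu Y_1$ and $\nu Y_2$ are disjoint in $\nu G$. So the map is injective.

The second claim also follows from Lemma \ref{intersection}, because $Hs\cap Kt$ is empty or a right coset of $H\cap K$.
\end{proof}

In particular, a measure in $\M(G)$ that is supported on $\nu H$ belongs to $\M(H)$.

\begin{lem}\label{extension}
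Let $H\le G$ and $f\in\ell^\infty(G)$. Suppose that for each $s\in G$ we have $f(gs)-f(g)\to0$ as $Hg\to\infty$ in $H\backslash G$. Then $\tilde f(\xi)=\lim_{g\to\xi}f(g)$ exists and is continuous on $\nu G\setminus\nu H$. Moreover $Hg\to\infty$ as $g\to\xi\notin\nu H$.
\end{lem}

\begin{proof}
Given $\xi\notin\nu H$, take $\phi\in S(G)$ with $\phi(\xi)=1$ and $\phi|_H=0$. Then $\phi$ tends to $0$ at infinity along each right coset of $H$. This proves the last claim. Together with the hypothesis, it also gives $\phi f\in S(G)$. Near $\xi$ we then have $\tilde f=(\phi f)/\phi$.
\end{proof}

\begin{lem}\label{quotient}
If $N\trianglelefteq G$ and $G/N$ is properly proximal, then every $\mu\in\M(G)$ is supported on $\nu N$.
\end{lem}

\begin{proof}
The open set $O=\nu G\setminus\nu N$ is $G$-invariant. Lemma \ref{extension} applies to every $f\in S(G/N)$, viewed as a function on $G$. If $\mu(O)>0$, then $f\mapsto\mu(O)^{-1}\int_O\tilde f\,d\mu$ is an element of $\M(G/N)$.
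\end{proof}

\subsection{Groups acting on trees and hyperbolic spaces}
Let $X$ be a geodesic hyperbolic space, not necessarily proper. We call an isometric action on $X$ \emph{non-elementary} if it has two loxodromic elements with no common fixed point in $\partial X$; such actions are also said to be of general type. The space $X\cup\partial X$ is Hausdorff, and we use two standard facts about it \cite{DSU}.
\begin{enumerate}
\item[(H1)] Let $f$ be loxodromic, and let $U^\pm$ be neighbourhoods of its fixed points $f^\pm$. For large $m$, the element $f^{-m}$ maps the complement of $U^+$ into $U^-$.
\item[(H2)] Given $o\in X$ and two distinct boundary points, there are a constant $c$ and neighbourhoods of these points such that every geodesic segment joining the neighbourhoods comes within $c$ of $o$.
\end{enumerate}

For a tree $T$, an action is non-elementary exactly when it preserves no set of one or two points of $V(T)\cup\partial T$, which is the definition in \cite{DKE}. There is then a unique minimal invariant subtree, namely the union of the axes of the loxodromic elements. The actions of the groups in Corollaries \ref{amalgam} and \ref{hnn} on their Bass--Serre trees \cite{Ser} are minimal and non-elementary.

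\section{Proofs of main theorems}

\subsection{Proofs of Theorems \ref{trees} and \ref{hyperbolic}}
There are two steps. Ping-pong shows that an invariant measure is supported on the corona of the set of elements sending a base point near either end of an axis. Lemma \ref{intersection} then shows that the coronas of two such sets meet only in the corona of a stabilizer. Related paradoxical decompositions appear in \cite[Section 3.1]{DKE} and \cite[Section 3]{OTY}. The difference here is that the overlap of the two sets may be infinite, and that we locate the measure on it.

\begin{lem}\label{pingpong}
Let a subgroup $K\le G$ act non-elementarily on a geodesic hyperbolic space $X$, and let $\pi:G\to X$ be $K$-equivariant. Let $U$ be a neighbourhood of a fixed point at infinity of a loxodromic element of $K$. Then every $\mu\in\M(G)$ is supported on $\nu(\pi^{-1}U)$.
\end{lem}

\begin{proof}
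Say $U$ is a neighbourhood of $f^+$. Some loxodromic $k\in K$ does not fix $f^-$, and by (H1) the points $k^jf^-$ are then distinct. Given $N$, choose a neighbourhood $U^-$ of $f^-$ such that $kU^-,\dots,k^NU^-$ are pairwise disjoint, and choose $m$ with $f^{-m}(X\setminus U)\subset U^-$. Put $g_j=k^jf^{-m}$ and $Y=\pi^{-1}U$.

For $1\le i<j\le N$ we have $g_iY\cup g_jY=G$, hence $g_i\nu Y\cup g_j\nu Y=\nu G$. So the open set $\nu G\setminus\nu Y$ has $N$ disjoint translates, and its measure is at most $1/N$.
\end{proof}

Suppose $G$ acts on a tree, or more generally on a CAT(0) cube complex, with base vertex $o$. We view a half-space $\h$ as a set of vertices. Write $\h^*$ for its complement, $G_\h$ for its setwise stabilizer, and $Y_\h=\{g\in G\mid go\in\h\}$.

\begin{lem}\label{wall}
One has $\nu Y_\h\cap\nu Y_{\h^*}\subset\nu G_\h$.
\end{lem}

\begin{proof}
If $g\in Y_\h s\cap Y_{\h^*}t$, then $g^{-1}\h$ contains $s^{-1}o$ but not $t^{-1}o$. Only finitely many half-spaces do so, and $g^{-1}\h$ determines the coset $G_\h g$. Now apply Lemma \ref{intersection}.
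\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
(1) An edge $e$ lies on the axis of some loxodromic $f$. The two half-trees bounded by $e$, together with their ends, are neighbourhoods of $f^+$ and $f^-$. Apply Lemma \ref{pingpong} with $K=G$ and $\pi(g)=go$, and then Lemma \ref{wall}. We find that each $\mu\in\M(G)$ is supported on $\nu G_e$.

We may enlarge $\tau$ so that it has an edge. By Lemma \ref{subgroups}, $\mu$ is supported on $\bigcap_{e\subset\tau}\nu G_e=\nu G_\tau$. If $G_\tau\le L$, it follows that $\mu\in\M(L)$. This gives the last assertion.

(2) Fix a maximal subtree of the underlying graph. Then $G$ is generated by the $G_v$ and elements $t_e$, where $t_e\alpha_e(x)t_e^{-1}=\omega_e(x)$ for $x\in G_e$, and $t_e=1$ on the maximal subtree. Regard each $\nu G_v$ as a subset of $\nu G$. Since conjugation and left translation agree on $\nu G$, every measure $\lambda$ on $\nu G_e$ satisfies
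\begin{equation}\label{stable}
(\omega_e)_*\lambda=t_e\cdot(\alpha_e)_*\lambda.
\end{equation}

Let $\mu\in\M(G)$. By (1), it is supported on every $\nu G_v$ and every $\nu(\alpha_e(G_e))$. Put $\mu_v=\mu$, and let $\mu_e$ be the unique measure with $(\alpha_e)_*\mu_e=\mu$. By \eqref{stable} we have $(\omega_e)_*\mu_e=t_e\mu=\mu$. So this is a family of the required kind.

Conversely, given such a family, \eqref{stable} says that $\mu_{e_+}=t_e\mu_{e_-}$. Along the maximal subtree this shows that all the $\mu_v$ are one measure $\mu$ on $\nu G$. This measure is invariant under each $G_v$ and each $t_e$, so $\mu\in\M(G)$. The two constructions are mutually inverse.
\end{proof}

Corollaries \ref{amalgam} and \ref{hnn} are special cases of (2).

\begin{proof}[Proof of Corollary \ref{abelian}]
The group $G_\tau\cap gG_\tau g^{-1}$ is the stabilizer of the finite subtree spanned by $\tau$ and $g\tau$. By minimality it has rank $n$, so $G$ commensurates $K$. Hence $gyg^{-1}=\rho(g)y$ for $y$ in the finite index subgroup $K_g=K\cap g^{-1}Kg$ of $K$. By Theorem \ref{trees}, every $\mu\in\M(G)$ is supported on $\nu K$. This settles the case $n=0$, where $\mathbb P(\R^n)$ is empty, so let $n\ge1$.

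For $u\in C(\mathbb P(\R^n))$, the function $y\mapsto u([y])$, defined arbitrarily at $0$, lies in $S(K)$. This gives a continuous map $\nu K\to\mathbb P(\R^n)$. It is equivariant because $\nu K_g=\nu K$. So any $\mu\in\M(G)$ pushes forward to a $\rho(G)$-invariant probability measure.

Conversely, let $\lambda$ be a $\rho(G)$-invariant probability measure on $\mathbb P(\R^n)$. Choose a line according to $\lambda$, a unit vector $w$ on it uniformly, and $t\in[0,R]$ uniformly. Let $\sigma_R$ be the law of $e^tw$. Applying $\rho(g)$ preserves the law of the line and shifts $t$ by a bounded amount depending on the line. Hence $\|\rho(g)_*\sigma_R-\sigma_R\|\to0$ as $R\to\infty$. The $\sigma_R$-measure of any bounded set also tends to $0$.

Let $\lfloor x\rfloor\in K$ be the coordinatewise integer part of $x\in\R^n$. For fixed $g$, choose $y\in K_g$ at bounded distance from $x$. Both $g\lfloor x\rfloor$ and $\lfloor\rho(g)x\rfloor$ lie in $(gyg^{-1})F$, for a finite set $F$ independent of $x$. So for $f\in S(G)$,
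\[
f(g\lfloor x\rfloor)-f(\lfloor\rho(g)x\rfloor)\to0\qquad\text{as }x\to\infty.
\]
Any weak$^*$ limit point of the states $f\mapsto\int f(\lfloor x\rfloor)\,d\sigma_R(x)$, as $R\to\infty$, therefore lies in $\M(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyperbolic}]
Fix $i$ and an element $f\in G$ that is loxodromic on $X_i$. Apply (H2) to $o_i$ and $f^\pm$ to get $U^\pm$ and $c$. We may take the same $c$ for all $i$. Put $Y^\pm=\{g\mid go_i\in U^\pm\}$, and for $x\in X$ put
\[
W_{i,x}=\{g\in G\mid d(gx_i,x_i)\le 2c+2\}.
\]
By Lemma \ref{pingpong}, each $\mu\in\M(G)$ is supported on $\nu Y^+\cap\nu Y^-$.

Given $s,t\in G$, fix a geodesic segment $I$ from $s^{-1}o_i$ to $t^{-1}o_i$. If $g\in Y^+s\cap Y^-t$, then $gI$ joins $U^+$ to $U^-$, so $d(g^{-1}o_i,I)\le c$. As $I$ is compact, $g^{-1}o_i$ lies in one of finitely many balls of radius $c+1$. If $g$ and $g'$ give points of the same ball, then $g\in W_{i,o}\,g'$. By Lemma \ref{intersection}, $\mu$ is supported on $\nu W_{i,o}$. By invariance it is supported on $\gamma\,\nu W_{i,o}=\nu W_{i,\gamma o}$ for every $\gamma\in G$.

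Now let $F\subset Go$ be finite and put $r=4c+4$. Suppose $g$ and $g'$ both lie in an intersection $\bigcap_{i,\,x\in F}W_{i,x}s_{i,x}$. Then $gg'^{-1}\in W_{i,x}W_{i,x}^{-1}$ for all $i$ and $x$, so $g\in G(F,r)g'$. Lemma \ref{intersection} now shows that $\mu$ is supported on $\nu G(F,r)$. The last assertion follows as in Theorem \ref{trees}.
\end{proof}

We also record a counterpart of \cite[Theorem 1.4]{DTW}. An action on a cube complex is \emph{essential} if every half-space contains orbit points arbitrarily far from its hyperplane.

\begin{prop}\label{cubes}
Let $X$ be an irreducible finite-dimensional CAT(0) cube complex with three pairwise disjoint half-spaces. Let $G$ act essentially on $X$, with no fixed point in the visual boundary. Then there is a vertex $x$ such that every $\mu\in\M(G)$ is supported on $\nu G_x$.
\end{prop}

\begin{proof}
Under these hypotheses, Caprace and Sageev \cite[Flipping Lemma and Proposition 5.1]{CS} prove two facts about every half-space $\h$. Some translate of $\h^*$ is contained in $\h$. There are half-spaces $\h_1\subset\h\subset\h_2$ whose hyperplanes are disjoint and are not both crossed by any hyperplane.

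Put $O_\h=\nu G\setminus\nu Y_{\h^*}$ and $u(\h)=\mu(O_\h)$. The assignment $\h\mapsto O_\h$ is equivariant and preserves inclusion and disjointness. The first fact thus gives $u(\h)=u(\h^*)$. If $\mathfrak a,\mathfrak b,\mathfrak c$ are pairwise disjoint, then
\[
u(\mathfrak a)=u(\mathfrak a^*)\ge u(\mathfrak b)+u(\mathfrak c),
\]
and likewise after permuting them. Summing shows that all three values vanish.

Take $\h_1\subset\mathfrak a\subset\h_2$ as in the second fact. Then $u$ vanishes on $\h_1$ and $\h_2^*$, hence on their complements. By Lemmas \ref{wall} and \ref{subgroups}, $\mu$ is supported on $\nu(G_{\h_1}\cap G_{\h_2})$. The combinatorial projection of $\h_2^*$ to $\h_1$ is a single vertex $x$, since a hyperplane separating two points of the image would cross both hyperplanes. The group $G_{\h_1}\cap G_{\h_2}$ fixes $x$.
\end{proof}

\subsection{Proof of Theorem \ref{wreath}}
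Write $G=A\rtimes H$. Each of (a)--(c) produces an invariant measure directly. For the converse, a measure supported on $\nu H$ gives (c). Any other measure gives an invariant mean on $V$, and the trees of the splittings \eqref{split} force this mean onto the links. The mean comes from a one-sided variant of Ozawa's weight function \cite[Section 15.3]{BO}, which is also used in \cite{DKE}. Our variant is exactly $H$-equivariant, so no passage to the double dual is needed.

\begin{lem}\label{mean}
Let $\mu\in\M(G)$ with $\mu(\nu H)<1$. There is an $H$-invariant mean $m$ on $V$ such that $m(E)=1$ whenever $E\subset V$ and $\mu$ is supported on $\nu(A_EH)$.
\end{lem}

\begin{proof}
Fix length functions on $H$ and on the $A_v$, using the same one along each orbit. Enumerate $V=\{v_1,v_2,\dots\}$ and put $|v|=\min\{i+|h|: v=hv_i\}$. This function is proper on $V$, and $\big||hv|-|v|\big|\le|h|$.

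For $a\in A$, let $\ell_v(a)$ be the sum of the lengths of the syllables from $A_v$ in a shortest word for $a$. Define $\zeta:G\to\ell^1(V)$ by
\[
\zeta(ah)(v)=\begin{cases}\ell_v(a)+|h^{-1}v|&\text{if }\ell_v(a)>0,\\0&\text{otherwise.}\end{cases}
\]
Then $\zeta(kg)=k\cdot\zeta(g)$ for $k\in H$, and $\zeta(g)=0$ only for $g\in H$. Each coset $Hg$ meets $A$, and only finitely many $a\in A$ satisfy $\|\zeta(a)\|_1\le R$. So $\|\zeta(g)\|_1\to\infty$ as $Hg\to\infty$.

Next we compare $\zeta(gs)$ with $\zeta(g)$, where $g=ah$. If $s\in A_w$, then $gs=a(hsh^{-1})h$ with $hsh^{-1}\in A_{hw}$. By Section \ref{sec:gp}, only the coordinate $hw$ changes, and it changes by at most $|s|+|w|$. If $s\in H$, the support does not change, and each coordinate changes by at most $|s|$. For every $R>0$ the support has at most
\[
\#\{v:|v|\le R\}+\|\zeta(g)\|_1/R
\]
elements. In both cases $\|\zeta(gs)-\zeta(g)\|_1=o(\|\zeta(g)\|_1)$ as $Hg\to\infty$.

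For $E\subset V$, put $f_E(g)=\sum_{v\in E}\zeta(g)(v)/\|\zeta(g)\|_1$ if $g\notin H$, and $f_E=0$ on $H$. We have checked the hypothesis of Lemma \ref{extension} for $s$ in a generating set, and hence for all $s$. With $O=\nu G\setminus\nu H$, define
\[
m(E)=\frac1{\mu(O)}\int_O\tilde f_E\,d\mu.
\]
This is a mean on $V$. It is $H$-invariant because $O$ is, and because $f_{kE}(kg)=f_E(g)$ for $k\in H$. Finally $f_E=1$ on $A_EH\setminus H$, so $\tilde f_E=1$ on $O\cap\nu(A_EH)$.
\end{proof}

\begin{lem}\label{link}
If $v$ lies in no exceptional set, then every $\mu\in\M(G)$ is supported on $\nu(A_{\lk(v)}H)$.
\end{lem}

\begin{proof}
By Lemma \ref{nondeg}, $A$ acts minimally and non-elementarily on the Bass--Serre tree of \eqref{split}. Let $o$ and $e$ be the vertex and the edge given by the trivial cosets of $A_{V\setminus\{v\}}$ and $A_{\lk(v)}$. Put $\pi(ah)=ao$, and let $Y$ be the preimage under $\pi$ of one of the half-trees bounded by $e$. Lemma \ref{pingpong}, with $K=A$, shows that $\mu$ is supported on $\nu Y\cap\nu(G\setminus Y)$.

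Given $s,t\in G$, write $st^{-1}=u_1\cdots u_n$, with each $u_i$ in $H$ or in a vertex group. Let $g\in Ys\cap(G\setminus Y)t$, and put $g_i=gs^{-1}u_1\cdots u_i$. For some $i$ we have $g_{i-1}\in Y$ and $g_i\notin Y$. Write $g_{i-1}=ah$. Since $\pi(g_i)\ne\pi(g_{i-1})$, we must have $g_i=abh$ with $b\in A_v\setminus\{1\}$.

The geodesic from $ao$ to $abo$ consists of the edges $ae$ and $abe$, so one of these is $e$. Hence $g_{i-1}$ or $g_i$ lies in $A_{\lk(v)}H$. Thus $g\in A_{\lk(v)}HF$ for a finite set $F$ depending only on $s$ and $t$, and Lemma \ref{intersection} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wreath}]
Suppose (a) holds. Choose $a_v\in A_v\setminus\{1\}$ with $ha_vh^{-1}=a_{hv}$, and push $m$ forward along $v\mapsto a_v$. The resulting mean on $G$ is atomless, because $v\notin\lk(v)$. It is invariant under conjugation by $H$. It is also invariant under conjugation by $A_w$, which centralizes $a_v$ for $v\in\lk(w)$. So $G$ is inner amenable and $\M(G)\neq\emptyset$.

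Suppose (b) holds. The pointwise stabilizer $H'$ of $C$ has finite index in $H$, and $A_C$ is a direct factor of $A\rtimes H'$. A measure in $\M(A_C)$ is therefore invariant under $A\rtimes H'$. Averaging its finitely many translates gives an element of $\M(G)$.

Suppose (c) holds. Since $A_v$ centralizes $H_v$, it fixes $\nu H_v$ pointwise. So $\mu$ is invariant under every $A_v$, and $\mu\in\M(G)$.

Conversely, let $\mu\in\M(G)$. Suppose first that $\mu(\nu H)=1$. For $a\in A_v\setminus\{1\}$, the measure $\mu$ is supported on
\[
\nu H\cap a\,\nu H=\nu(H\cap aHa^{-1})=\nu H_v.
\]
So (c) holds.

Suppose now that $\mu(\nu H)<1$ and that (b) fails. Let $m$ be the mean from Lemma \ref{mean}. We show that $m(\lk(v))=1$ for every $v$, which is (a). If $v$ lies in no exceptional set, this follows from Lemma \ref{link}. Otherwise $v$ lies in an exceptional set $C$, and $\lk(v)=V\setminus C$. If the orbit of $C$ is infinite, then $C$ has infinitely many disjoint translates, and $m(C)=0$.

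If the orbit of $C$ is finite, then $A_C$ is properly proximal. The infinite dihedral group is not, so $C=\{v\}$. The subgroup
\[
A\rtimes H_v=A_v\times(A_{\lk(v)}\rtimes H_v)
\]
has finite index in $G$, so $\mu\in\M(A\rtimes H_v)$. By Lemma \ref{quotient}, $\mu$ is supported on $\nu(A_{\lk(v)}H_v)$. Again $m(\lk(v))=1$.
\end{proof}

\subsection{Examples}

\begin{example}\label{elementary}
An elementary action on a tree with no fixed point either preserves a line, or fixes a unique end with or without loxodromic elements. In each case we give an inner amenable group all of whose vertex and edge stabilizers are properly proximal.

For a line, take $F_2\times\Z$ or $F_2\times D_\infty$. For a fixed end without loxodromics, let $\bigoplus_{\mathbb N}F_2$ act on the coset tree of the chain of subgroups $F_2^n$.

For the last case, let $U$ be a finitely presented group containing every finitely presented group \cite{Hig}. The group $H=\Z*U$ is properly proximal, and $\Z\times H$ embeds in $U$. So there are an embedding $\theta:H\to H$ and an element $z\in H\setminus\theta(H)$ centralizing $\theta(H)$. In the ascending extension $\langle H,t\mid tht^{-1}=\theta(h)\rangle$, the elements $z_j=t^{-j}zt^j$ with $j\ge1$ are distinct and centralize $H$. The uniform measures on $\{z_1,\dots,z_n\}$ are then asymptotically conjugation invariant.
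\end{example}

\begin{example}\label{tripod}
A \emph{tripod} consists of three distinct edges with a common vertex. We construct a group that is not acylindrically hyperbolic, with a minimal non-elementary action on a tree in which tripods have trivial stabilizers. It is properly proximal by Theorem \ref{trees}.

Suppose a torsion-free group $G$ acts on an oriented tree $T$ with trivial tripod stabilizers, and let $g\ne1$. Let $L$ be the axis of $g$ if $g$ is loxodromic, and $\bigcup_n\Fix(g^{n!})$ otherwise. Then $L$ is a $g$-invariant subtree with no tripod, and it contains $\Fix(g^k)$ for all $k\neq0$.

Let $G'=\langle G,z\mid [z,g]=1\rangle$, with Bass--Serre tree $S$. The space $G'\times_GT$ consists of one copy $T_s$ of $T$ for each vertex $s$ of $S$. Identify $[\gamma,x]$ with $[\gamma z,x]$ for $\gamma\in G'$ and $x\in L$. This glues adjacent copies along a copy of $L$. The result is an oriented tree $T'\supset T$ with an action of the torsion-free group $G'$. For an edge $e$ of $T'$, the vertices $s$ with $e\subset T_s$ span a subtree $S_e$ of $S$.

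Suppose $h\ne1$ fixes a tripod $e_1,e_2,e_3$ in $T'$. Then $h$ preserves each $S_{e_i}$. If $h$ is loxodromic on $S$, each $S_{e_i}$ contains its axis. The tripod then lies in a copy of $L$, which is impossible. So $h$ fixes a vertex of each $S_{e_i}$. If $h$ fixes adjacent vertices $s,s'$, it lies in the corresponding conjugate of $\langle g\rangle$. Its fixed sets in $T_s$ and $T_{s'}$ then lie in the common copy of $L$, and so they coincide. As $\Fix_S(h)$ is connected, the whole tripod lies in a single $T_s$ with $hs=s$. This contradicts the assumption on $G$.

Start with $F_2$ acting on its Cayley tree, and iterate so that every non-trivial element is eventually used as $g$. Take the union and pass to the minimal subtree. Tripod stabilizers remain trivial, and every element of the resulting group lies in a copy of $\Z^2$. An acylindrically hyperbolic group, on the other hand, has an element with virtually cyclic centralizer \cite[Corollary 6.6]{DGO}.
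\end{example}

\begin{example}\label{notinner}
The first groups shown to be neither inner amenable nor properly proximal appear in \cite{IPR}. Here is one built as in \cite{LM}. Let $R_1,R_2$ be the rotations of $\R^3$ by $\arccos(3/5)$ about two coordinate axes, and put
\[
G=\langle\Z^3,t_1,t_2\mid t_jxt_j^{-1}=R_jx\ \text{ for }x\in5\Z^3,\ j=1,2\rangle.
\]
Since $\rho(G)\subset\mathrm{SO}(3)$, Corollary \ref{abelian} shows that $G$ is not properly proximal.

By \cite[Theorem 1.3]{DTW}, an atomless conjugation invariant mean on $G$ would give full mass to every vertex stabilizer of the Bass--Serre tree, hence to $5\Z^3\setminus\{0\}$. It would then induce a probability measure on $\mathbb P(\Q_5^3)$ invariant under $R_1$ and $R_2$. The eigenvalues $1$ and $(3\pm4i)/5$ of $R_j$ lie in $\Q_5$ and have distinct absolute values. By Poincar\'e recurrence the measure is carried by the eigenlines of $R_j$, for each $j$. But $R_1$ and $R_2$ have no common eigenline. So $G$ is not inner amenable.
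\end{example}

\end{document}
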